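# A Stable Scale-invariant Power Spectrum without Tuned Couplings in a Coupled Scalar–Tachyon Contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a contracting universe driven by a scalar field coupled to the string tachyon, keeping the transverse position $Y$ of the brane in the action. For an infinite-dimensional open family of negative couplings we prove that the contraction is an attractor of the homogeneous equations, shear and curvature included. On the attractor the brane tension follows the total energy density. The tension is also the kinetic coefficient of $Y$, and we prove that $Y$ acquires a time-independent, scale-invariant spectrum, with bounds on the corrections. The exponents of the couplings need only satisfy inequalities, whereas kinetically coupled ekpyrosis requires two exponents to be equal. We also prove that the shear produced by an arbitrarily large gradient of $Y$ has a small upper bound when the brane is subdominant. In the separate-universe approximation, a step in the coupling transfers the spectrum to the curvature perturbation with small non-Gaussianity. The bounce is assumed.

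## 1 Introduction

The near scale invariance of the primordial curvature perturbations [1] is the first test of any model of the early universe. Inflation passes it by means of a flat potential. Wands showed that a matter-dominated contraction gives the same spectrum [2], but its perturbations grow outside the horizon and its background is unstable [3].

Li and Cheung [4] organized these possibilities through the mode equation

$$\ddot\chi_k+mH\dot\chi_k+\frac{k^2}{a^2}\chi_k=0,\qquad a\propto|\eta|^{\nu},\tag{1.1}$$

where $\eta$ is conformal time. The spectrum is both scale invariant and time independent on the line $(m-1)\nu=-2$. They called the contracting half, $\nu>0$, Group II. They then argued that the tachyon of the coupled scalar–tachyon bounce (CSTB) [5] lies at the point $(\nu,m)=(2,0)$ of this group, with no fine-tuning.

That argument meets two difficulties. First, the tachyon fluctuation has squared sound speed $1-\dot T^2$ [6], while the mode equation of [4] has unit speed. The limit $\dot T^2\to1$ that removes the friction therefore removes the gradient term too. Second, the shear fraction scales as $a^{2\epsilon-6}$, with $\epsilon=-\dot H/H^2$, and so grows in a matter-dominated contraction.

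Shear decays in an ekpyrotic contraction, $\epsilon>3$ [7], but there the adiabatic spectrum is blue [8]. The original entropic mechanism gives scale invariance on an unstable ridge [9], and adiabatic ekpyrosis has a strong-coupling problem [10]. The standard stable construction couples a second field kinetically, through $e^{b\phi}(\partial\chi)^2$, to a scalar with potential $-e^{\beta\phi}$ [11–13]. It has two known weaknesses:

- Scale invariance needs $b=\beta$. This relation is imposed by hand or by a postulated scaling symmetry [14], and recent models still choose the coupling to fit the tilt [15].
- A gradient of $\chi$ eventually drives the universe to a strongly anisotropic state, although this often takes too long to be observed [16].

In this paper we obtain the stable, untuned spectrum sought in [4], and we remove the first weakness and bound the second. We keep the scalar and the tachyon potential of CSTB, take a negative coupling, and restore the brane position $Y$. Table 1 compares the models.

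| Model | $(\nu,m)$ | Modes freeze | Shear decays | Scale invariance needs |
|---|---|---|---|---|
| Wands | $(2,3)$ | no | no | $\epsilon=3/2$ |
| CSTB, as proposed | $(2,0)$ | yes | no | $\epsilon=3/2$ and unit speed |
| Kinetic coupling | $\big(\tfrac1{\epsilon-1},\,3-2\epsilon\tfrac b\beta\big)$ | yes | yes | $b=\beta$ |
| This paper | $\big(\tfrac1{\epsilon-1},\,3-2\epsilon\big)$ | yes | yes | inequalities only |

*Table 1. Contracting models with constant exponents.*

The mechanism rests on two properties.

- **$V\propto H^2$.** The tachyon settles where the force from its potential $V$ balances the force from the coupling. This fixes the ratio of the two energies, whatever their exponents.
- **$V$ normalizes $Y$.** The same function $V$ multiplies $(\partial Y)^2$, because $Y$ is a coordinate of the brane.

Hence $Y$ propagates with the effective scale factor $a\sqrt V\propto|aH|\propto1/|\eta|$ of de Sitter space.

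Several ingredients are known. The tachyon of [4, 5] already follows a moving minimum, as do the heavy fields of mass-varying neutrino models [17]. Feng, Qiu and Piao observed that a kinetic coefficient proportional to $H^2$ gives scale invariance for any constant $\epsilon$ [18]. They obtained it from a coupling to the Einstein tensor, which has a gradient instability at large $\epsilon$. Conformal symmetry [19], including its brane realizations [20], and Lifshitz scaling [21] give scale invariance in other settings. To our knowledge, the use of a tracking brane tension and the three results proved below are new.

Section 2 establishes the attractor. Section 3 computes the spectra of $Y$ and of the curvature perturbation. Section 4 compares the model with CSTB and with kinetic coupling, and Section 5 lists what remains open.

## 2 Cosmological Background

**The model.** In reduced Planck units the action is

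$$S=\int d^4x\sqrt{-g}\Big[\tfrac12R-\tfrac12(\partial\phi)^2+u(\phi,T)\Big]-\int d^4x\,V(T)\sqrt{-\det\big(g_{\mu\nu}+\partial_\mu T\partial_\nu T+\partial_\mu Y\partial_\nu Y\big)}.\tag{2.1}$$

The last term is the usual action of an unstable brane with one flat transverse direction [22]. CSTB corresponds to $Y=0$, with $-u$ the sum of a mass term and a $\phi^2T^2$ coupling.

We take $V$ decreasing, use $s=\ln V$ as a coordinate in place of $T$, and define

$$\tau=-\frac{V}{dV/dT},\qquad p=\partial_s\ln u,\qquad c=\partial_\phi\ln u,\qquad \beta=\frac{c}{1-p},\qquad \kappa=\frac{p}{1-p}.$$

All functions are smooth. In a region $s\le s_0$ we assume the following.

- **(A)** $\ell\le\tau\le2\ell$ for some length $\ell$, and $|d\tau/dT|\le\delta_0$.
- **(B)** $u>0$, $\;0<p_-\le p\le p_+<1$, and $\sqrt6<\beta_-\le\beta\le\beta_+$.
- **(C)** The second and third derivatives of $\ln u$ with respect to $(\phi,s)$ are at most $\delta\le\delta_0$ in magnitude.

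The small constant $\delta_0$ is fixed below. The potential $V=V_0/\cosh(T/\ell)$ of CSTB satisfies (A) at large $T$. The coupling $u=u_0e^{c\phi}V^p$, which is $\propto e^{c\phi-pT/\ell}$ at large $T$, has $\delta=0$ and free exponents. In general the slopes $p$ and $c$ may drift over the whole range (B). All statements refer to times at which the solution is in the region $s\le s_0$.

**Equations of motion.** Consider homogeneous fields in a Bianchi I universe with shear $\sigma^2\propto a^{-6}$, or in a Friedmann universe with curvature $K$. Put

$$h=-H>0,\qquad N=-\ln a,\qquad \lambda=\ell h,\qquad \gamma=(1-\dot T^2-\dot Y^2)^{-1/2}.$$

The field equations are

$$3h^2=\tfrac12\dot\phi^2+\gamma V-u+\sigma^2-3K/a^2,\tag{2.2}$$

$$\frac1{a^3}\frac{d}{dt}(a^3h)=u-\tfrac12V(\gamma+\gamma^{-1})+\frac{2K}{a^2},\qquad \frac1{a^3}\frac{d}{dt}(a^3\dot\phi)=cu,\tag{2.3}$$

$$\frac1{a^3}\frac{d}{dt}(a^3\gamma V\dot T)=\frac{V/\gamma-pu}{\tau},\qquad \frac{d}{dt}(a^3\gamma V\dot Y)=0.\tag{2.4}$$

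**The effective vacuum.** The potential $V-u$ is stationary in $T$ where $F\equiv s-\ln(pu)$ vanishes. For small $\delta_0$,

$$M\equiv\partial_sF=1-p-\frac{\partial_sp}{p}$$

is positive and bounded away from zero. Hence, for each sufficiently negative $\phi$, there is exactly one stationary point, and it is a minimum. These points form a valley.

Let $V_c(\phi)$ be the tension on the valley and $-W(\phi)$ the value of $V-u$ there. From $V=pu$ we get

$$V_c=\kappa W,\qquad \frac{d\ln W}{d\phi}=\beta,\qquad b\equiv\frac{d\ln V_c}{d\phi}=\frac{c+\partial_\phi p/p}{M}=\beta+O(\delta).\tag{2.5}$$

Except in the products $pu$ and $cu$, the slopes are now evaluated on the valley. By (C), the $\phi$-derivatives of $\beta$, $\kappa$ and $b$ are $O(\delta)$.

**Motion across the valley.** Define

$$x=\ln(V/V_c),\qquad (j,j_Y)=e^x\gamma\,(\dot T,\dot Y),\qquad r^2=x^2+j^2+j_Y^2 .$$

The energy above the valley floor, in units of $V_c$, is

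$$\mathcal E=\frac{\gamma V-u+W}{V_c}=\sqrt{e^{2x}+j^2+j_Y^2}-e^x+\int_0^xe^{x'}\big(1-e^{-F}\big)\,dx',$$

with $F$ evaluated at $s=\ln V_c+x'$. Regard $\mathcal E$ as a function of $(x,j,j_Y,\phi)$, with subscripts denoting its partial derivatives. Then

$$\mathcal E=\tfrac12(Mx^2+j^2+j_Y^2)+O(r^3),\qquad \mathcal E_\phi=O(\delta r^2).$$

Equations (2.4) take the exact form

$$\dot x=-\frac{\mathcal E_j}{\tau}-B,\qquad \frac{dj}{dt}=\frac{\mathcal E_x}{\tau}-\Gamma j,\qquad \frac{dj_Y}{dt}=-\Gamma j_Y,\tag{2.6}$$

where $B=b\dot\phi$ and $\Gamma=B-3h$. This is a fast oscillator with a slow drift $B$ and a damping rate $\Gamma$.

Suppose that on some interval $h$ increases, $r\le r_1$, $\lambda\le\lambda_0$, and

$$\Gamma\ge3h,\qquad B,\ \Gamma,\ \dot\phi=O(h),\qquad \dot B,\ \dot\Gamma=O(h^2).\tag{2.7}$$

Since $\dot\tau=O(\delta_0r)$, equations (2.6) give

$$\begin{aligned}
\dot{\mathcal E}&=-B\mathcal E_x-\Gamma\,(j\mathcal E_j+j_Y\mathcal E_{j_Y})+h\,O(\delta r^2),\\
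\frac{d}{dt}(\tau Bj)&=B\mathcal E_x+h\,O(\lambda r+\delta_0r^2),\\
\frac{d}{dt}\big(-\tfrac12\tau\Gamma xj\big)&=\tfrac12\Gamma\,(j\mathcal E_j-x\mathcal E_x)+h\,O(\lambda r+\delta_0r^3).
\end{aligned}$$

The function $\mathcal F=\mathcal E+\tau Bj-\tfrac12\tau\Gamma xj$ therefore obeys

$$\frac{d\mathcal F}{dN}\le-3\mathcal E+C\,(r^3+\delta_0r^2+\lambda r).$$

It also satisfies $|\mathcal F-\mathcal E|\le C\lambda r\le\mathcal E/10+C\lambda^2$. For small $r_1$ and $\delta_0$ it follows that $d\mathcal F/dN\le-2\mathcal F+C\lambda^2$. Because $\lambda$ increases, integration from an initial time $N_0$ gives

$$r(N)\le C\big[r(N_0)\,e^{-(N-N_0)}+\lambda(N)\big].\tag{2.8}$$

**Motion along the valley.** Put $\xi=\dot\phi/h$, $\omega=W/h^2$, $\Sigma=\sigma^2/h^2$ and $\Omega_K=K/(ah)^2$. On the valley $u-V=W$ and $cu=\beta W$. Equations (2.3) then give, with errors $O(r+|\Omega_K|)$,

$$\epsilon=3+\omega,\qquad \frac{d\xi}{dN}=\omega(\beta-\xi),\qquad \frac{d\ln\omega}{dN}=\beta\xi-6-2\omega .\tag{2.9}$$

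The constraint (2.2) reads

$$\omega\,(1-\kappa\mathcal E)=\tfrac12\xi^2-3+\Sigma-3\Omega_K .\tag{2.10}$$

Fix a box $\mathcal B=[\xi_-,\xi_+]\times[\omega_-,\omega_+]$ with

$$\frac6{\beta_-}<\xi_-<\beta_-,\qquad \xi_+>\beta_+,\qquad 0<2\omega_-<\beta_-\xi_--6,\qquad 2\omega_+>\beta_+\xi_+-6 .$$

Any compact subset of $\{\xi>6/\beta_-,\ \omega>0\}$ lies in such a box. All constants in our estimates depend only on $\mathcal B$ and on the bounds in (B).

Choose $r_1$ and $\delta_0$ so small that the following hold whenever $r+|\Omega_K|\le r_1$:

1. The flow (2.9) points strictly inward on all four sides of $\mathcal B$.
2. Inside $\mathcal B$ we have $\epsilon\ge3+\omega_-/2$, so $h$ increases.
3. Inside $\mathcal B$ we have $\Gamma=(b\xi-3)h\ge3h$. The other conditions in (2.7) follow from (2.3).

Then (2.8) applies. The exact relations

$$\frac{d\ln\Sigma}{dN}=-2(\epsilon-3),\qquad \frac{d\ln|\Omega_K|}{dN}=-2(\epsilon-1)$$

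show that shear and curvature decay. If $\lambda_0$ and the initial value of $r+|\Omega_K|$ are small enough, $r+|\Omega_K|$ can never reach $r_1$. The solution therefore stays in the box. Finally,

$$\frac{d(\xi-\beta)}{dN}=-\omega\,(\xi-\beta)+O(r+|\Omega_K|+\delta)$$

controls $\xi$, and (2.10) controls $\omega$. We have proved the following, with $\epsilon_*\equiv\beta^2/2$.

**Result 1.** *There are positive constants $\delta_0,r_0,\lambda_0,\mu,C$ with this property. Under (A)–(C), every solution that starts at $N_0$ with $(\xi,\omega)\in\mathcal B$ and $r+|\Omega_K|\le r_0$ satisfies, as long as $\lambda\le\lambda_0$,*

$$\begin{aligned}
r+\Sigma+|\Omega_K|&\le C\big(e^{-\mu(N-N_0)}+\lambda\big),\\
|\xi-\beta|+|\epsilon-\epsilon_*|+|\omega-\epsilon_*+3|&\le C\big(e^{-\mu(N-N_0)}+\lambda+\delta\big).
\end{aligned}\tag{2.11}$$

The initial shear need not be small, and the basin does not shrink as $\lambda\to0$.

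**The tracking solution.** Start flat, isotropic solutions at $\phi=-1,-2,\dots$ with $r=0$, $\xi=\beta$ and $\omega=\epsilon_*-3$. These data satisfy (2.10) and lie in $\mathcal B$. With $\phi$ as the time variable, Result 1 bounds the solutions uniformly on compact intervals, so a subsequence converges. The limit exists on an interval $-\infty<t\le t_e$, has constant $Y$, and satisfies (2.11) without the exponential terms. We call it the tracking solution. On it,

$$\frac{V}{H^2}=\kappa(\epsilon_*-3)+O(\delta+\lambda).$$

To leading order the minimum moves as $\dot T_c=2\epsilon_*\tau H$, which is the law $\dot T_c\propto H$ used in [4].

## 3 Scale-invariant Power Spectrum

The action is even in $Y$. About the tracking solution with $Y=0$, the field $Y$ is therefore gauge invariant and does not mix with the other perturbations. Its quadratic action is

$$S_2=\frac12\int dt\,d^3x\;a^3V\Big[\gamma\dot Y^2-\frac{(\nabla Y)^2}{\gamma a^2}\Big].$$

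Let $q=a\sqrt{V_c}$, let $\Pi$ be the momentum conjugate to $Y$, and let a prime denote $d/d\eta$. Each Fourier mode obeys

$$Y'=\frac{A_-\Pi}{q^2},\qquad \Pi'=-k^2q^2A_+Y,\qquad A_\pm=\frac{e^{\pm x}}{\gamma}=1+O(\lambda).\tag{3.1}$$

The expansion rate associated with $q$ is

$$\bar H\equiv\frac{q'}{q^2}=\frac{b\xi/2-1}{\sqrt{\kappa\omega}}.$$

It lies between positive constants. By (2.9) and (2.11),

$$\bar H^2=\frac{(\epsilon_*-1)^2}{\kappa(\epsilon_*-3)}+O(\delta+\lambda),\qquad g\equiv\frac{d\ln\bar H}{d\ln q}=O(\delta+\lambda).\tag{3.2}$$

Thus $q\bar H$ increases and is comparable to $ah$. Define $z=k/(q\bar H)$ and $k_e=(q\bar H)_{t_e}$. A mode with $k\le k_e$ exits at the unique time $t_k$ at which $z=1$. Since $a$ decreases, $h/h_e\le ah/(ah)_e$, and so

$$\lambda\le C\,q\bar H/k_e .\tag{3.3}$$

**Before exit.** Put $v=\sqrt k\,qY$, $w=\Pi/(\sqrt k\,q)$ and $\tilde v=v+w/z$. Using $q'/q=k/z$ and $z'=-k(1+g)$, we rewrite (3.1) exactly as

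$$\begin{aligned}
\tilde v'&=kw+k\Big[(A_--1)\,w-(A_+-1)\frac vz+\frac{g\,w}{z^2}\Big],\\
w'&=-k\tilde v-k(A_+-1)\,v .
\end{aligned}$$

For $z\ge1$ this is a free oscillator with a perturbation of norm at most $Ck(\lambda+|g|/z^2)$. The perturbation is integrable over the entire past:

$$\int^{t_k}k\lambda\,d\eta=k\ell\int^{t_k}\frac{h\,dt}{a}=\frac{k\ell}{a(t_k)}\le C\lambda(t_k),\qquad \int^{t_k}\frac{k|g|}{z^2}\,d\eta\le C\big(\delta+\lambda(t_k)\big).$$

The Bunch–Davies condition $(\tilde v,w)\to e^{-ik\eta}(1,-i)/\sqrt2$ therefore defines a unique solution. Gronwall's inequality and (3.3) give, at exit and up to an overall phase,

$$v=\frac{1+i}{\sqrt2}+O\Big(\delta+\frac k{k_e}\Big),\qquad w=-\frac{i}{\sqrt2}+O\Big(\delta+\frac k{k_e}\Big).\tag{3.4}$$

Imposing the vacuum at a finite time, when $z=z_1\gg1$, only adds an error $O(1/z_1)$.

**After exit.** Let $\bar H_k=\bar H(t_k)$ and $y=q(t_k)/q\le1$, which is comparable to $k/(ah)$. The variables

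$$\hat Y=k^{3/2}Y/\bar H_k,\qquad \hat\Pi=\bar H_k\Pi/k^{3/2}$$

equal $v$ and $w$ at $y=1$. They obey

$$\frac{d\hat Y}{dy}=-(1+e_-)\,y^2\hat\Pi,\qquad \frac{d\hat\Pi}{dy}=(1+e_+)\frac{\hat Y}{y^2},\qquad 1+e_\pm=A_\pm\frac{\bar H_k}{\bar H}.\tag{3.5}$$

The $e_\pm$ are bounded. Integrating $g$, and using $\int\lambda\,dN\le C\lambda$ together with (3.3), we also have

$$|e_\pm|\le C\Big(\delta\ln\frac1y+\frac{k}{k_e\,y}\Big).\tag{3.6}$$

Let $Y_m(y)$ be the maximum of $|\hat Y|$ on $[y,1]$. The second equation of (3.5) gives $|\hat\Pi|\le C(1+Y_m/y)$. The first then gives $Y_m(y)\le C+C\int_y^1y'\,Y_m(y')\,dy'$. Gronwall's inequality yields

$$|\hat Y|\le C,\qquad |\hat\Pi|\le C/y,\qquad |d\hat Y/dy|\le Cy.\tag{3.7}$$

The last bound shows that the mode freezes. To find its frozen value, define

$$I=\hat Y\,\frac{\sin y}{y}+\hat\Pi\,(\sin y-y\cos y)=\hat Y+O(y^2).$$

By (3.5),

$$\frac{dI}{dy}=e_+\hat Y\,\frac{\sin y-y\cos y}{y^2}-e_-\hat\Pi\,y\sin y=O\big(y|e_+|+y|e_-|\big).$$

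By (3.6), the total change of $I$ is $O(\delta+k/k_e)$. At $y=1$, equation (3.4) gives $I=(\sin1+i\cos1)/\sqrt2$ to the same accuracy, so $|I|^2=\tfrac12+O(\delta+k/k_e)$. With $\mathcal P_Y=k^3|Y_k|^2/2\pi^2$ we arrive at our main result.

**Result 2.** *On the tracking solution, for $k\le k_e$ and $t_k\le t\le t_e$,*

$$\mathcal P_Y(k,t)=\frac{(1-p)(\epsilon_*-1)^2}{4\pi^2\,p\,(\epsilon_*-3)}\bigg|_{t_k}\Big[1+O\Big(\delta+\frac k{k_e}+\frac{k^2}{a^2H^2}\Big)\Big].\tag{3.8}$$

*Moreover $k^{3/2}|Y_k(t)-Y_k(t_e)|\le C\,k^2/(aH)^2$.*

For constant slopes the final spectrum is thus flat up to terms of order $k/k_e$. This holds for every $0<p<1$ and $c>\sqrt6\,(1-p)$. The energy in the frozen modes is $O(Vh^2)$, a fraction $O(h^2)$ of the background, so it stays negligible below the Planck scale.

The rest of this section is a leading-order calculation in the standard approximations, which we state where they are used.

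**Adiabatic and tensor modes.** The tachyon kinetic term is $-\tfrac12V\tau^2(\partial x+b\,\partial\phi)^2$, with $V\tau^2=O(\lambda^2)$. Hence $x$ has a positive squared mass $M/\tau^2\gg h^2$, and its mixing with $\phi$ is $O(\lambda)$ after canonical normalization. At leading order in $\lambda$ it can be eliminated in the usual way [23].

What remains is one canonical field with potential $-W$. Its curvature perturbation and the tensor modes freeze with blue spectra of order $h(t_k)^2\propto k^{2\epsilon/(\epsilon-1)}$ [8], which are negligible on large scales. In particular $H\delta T/\dot T_c$, the variable used in [4], is this blue adiabatic mode on our background.

**Curvature perturbation.** As in other modulated scenarios [24], let the coupling depend on $Y$ late in the contraction:

$$u\;\to\;u\,\exp\big[\Theta(\phi)\,Y/L\big].$$

Here $\Theta$ rises monotonically from $0$ to $1$, starting when $h=h_s$. We take the slopes to be constant from then on, write $\epsilon=\epsilon_*$, and assume that $Y$ has zero mean. We work at leading order in $\lambda$, in $k/(ah)$ and in $(h_sL)^{-2}$.

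The force on the brane gives $\dot Y=O(1/(hL))$, so $Y/L$ changes only by $O((h_sL)^{-2})$. Each Hubble patch therefore evolves as a separate universe [25] with a fixed value of $Y$ and

$$\ln W=\beta\phi+f(\phi)+\text{const},\qquad f=\frac{\Theta(\phi)\,Y}{(1-p)L}.$$

Let $D=\xi-\beta$, and let $f_\infty$ be the final value of $f$. With $\omega=\xi^2/2-3$, equation (2.9) becomes

$$\frac{d\ln\omega}{d\phi}=\frac{df}{d\phi}-D.\tag{3.9}$$

After the step $\omega$ returns to $\epsilon-3$, so $\int D\,d\phi=f_\infty$.

The curvature perturbation is the change of $\ln a$ at fixed $h$. It equals the change of $\ln a+\epsilon^{-1}\ln h$, a combination that is constant on the attractor. Since $d\ln a=-d\phi/\xi$ and $d\ln h=\xi\,d\phi/2$,

$$\zeta=\int\Big(\frac{\xi}{\beta^2}-\frac1\xi\Big)d\phi=\frac{Y}{(1-p)\,\epsilon L}-\frac1{2\epsilon}\int\frac{D^2}{\xi}\,d\phi .\tag{3.10}$$

The linear term does not depend on the shape of the step. It gives

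$$\mathcal P_\zeta=\frac{\mathcal P_Y}{(1-p)^2\epsilon^2L^2},\tag{3.11}$$

so $\zeta$ inherits the scale invariance and time independence of (3.8).

The bispectrum of $Y$ vanishes by symmetry, and the local non-Gaussianity comes from the last term of (3.10). At first order, (3.9) makes $D$ the convolution of $df/d\phi$ with $\alpha e^{-\alpha\phi}$ ($\phi>0$), where $\alpha=(\epsilon-3)/\beta$. Young's inequality gives $\int D^2d\phi\le\alpha f_\infty^2/2$. Writing $\zeta=\zeta_g+\tfrac35f_{\rm NL}\zeta_g^2$, we find for every monotone step

$$-\tfrac5{24}(\epsilon-3)\le f_{\rm NL}\le0 .\tag{3.12}$$

For example, take the constant slopes $p=0.1$ and $\epsilon=10$. The observed $\mathcal P_\zeta=2.1\times10^{-9}$ fixes $L\simeq3.9\times10^3$, and $|f_{\rm NL}|<1.5$, within the measured $-0.9\pm5.1$ [1]. The step must then occur at $h_s\gg3\times10^{-4}$.

**Primordial spectral index.** By (3.8), the tilt averaged over a band $k_1<k<k_2$ is

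$$n_s-1=\frac{1}{\ln(k_2/k_1)}\left\{\left[\ln\frac{(1-p)(\epsilon_*-1)^2}{p\,(\epsilon_*-3)}\right]_{t_{k_1}}^{t_{k_2}}+O\Big(\delta+\frac{k_2}{k_e}\Big)\right\}.$$

The tilt comes only from the drift of the slopes. Near the example above, with $c$ fixed, the first term gives $n_s-1\simeq-21\,\partial_sp$. The observed $n_s\simeq0.965$ corresponds to $\partial_sp\simeq2\times10^{-3}$. The model can accommodate this value but does not predict it.

## 4 Tension Tracking *versus* CSTB and Kinetic Coupling

**Parameter space.** For $\delta=0$ and $\lambda\to0$, the equation for $Y$ is (1.1) with $mH=\Gamma$. Hence

$$\nu=\frac1{\epsilon-1},\qquad m=3-2\epsilon,\qquad (m-1)\,\nu=-2 .$$

As $\beta$ runs over $(\sqrt6,\infty)$, these points fill the segment $0<\nu<\tfrac12$ of Group II.

This segment cannot be enlarged. In Einstein gravity without anisotropic stress, $\Sigma\propto a^{2\epsilon-6}$ decays during contraction only if $\epsilon>3$, that is, $\nu<\tfrac12$. The CSTB point $(2,0)$ lies on the same line but outside the segment. By (2.3) with $K=0$, $\epsilon>3$ requires $u>0$, so the sign of the CSTB coupling had to change.

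**Fine-tuning.** In the kinetically coupled model $m=3-b\beta$, and therefore

$$n_s-1=\frac{2\epsilon}{\epsilon-1}\Big(1-\frac b\beta\Big).$$

Its scale-invariant couplings form a set of codimension one. The simulations of [16], for instance, set $b/\beta=1.015$.

After the tachyon is eliminated, our quadratic action for $Y$ has the same form. The difference is that $b=\beta+O(\delta)$ is now a consequence (2.5) of the tachyon equation of motion. A change of $p$ or $c$ changes the amplitude and leaves the spectrum flat.

**Stability analysis.** The two models also differ at nonlinear order. Consider a uniform gradient of the light field in an axisymmetric Bianchi I universe. Let $h_\parallel$ and $h_\perp$ be the contraction rates along and across the gradient, and put

$$h=\frac{h_\parallel+2h_\perp}{3},\qquad \Delta=\frac{h_\perp-h_\parallel}{h}.$$

The shear fraction is $\sigma^2/3h^2=\Delta^2/9$.

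In the kinetically coupled model with $b=\beta$, the ratio of gradient to potential energy is proportional to $a_\parallel^{-2}$. It grows until the contraction along the gradient stops. A stationary state with a gradient thus has $h_\parallel=0$ and shear fraction $1/4$. This is the type of Kasner-like deflection found in [16].

In (2.1) a gradient is a tilt of the brane. Take $\delta=0$ and $Y=S_0x^1$, and define

$$S=\frac{S_0}{a_\parallel},\qquad \theta=\frac{S^2}{1+S^2}\in[0,1),\qquad \tilde V=V\sqrt{1+S^2}.$$

The brane has energy density $\gamma\tilde V$, transverse pressure $-\tilde V/\gamma$ and longitudinal pressure $-(1-\theta)\tilde V/\gamma$. Equations (2.2) and (2.4) hold with $\tilde V$ in place of $V$, the equation for $\phi$ is unchanged, and

$$\frac1{a^3}\frac{d}{dt}(a^3h)=u-\tfrac12\tilde V(\gamma+\gamma^{-1})+\frac{\theta\tilde V}{6\gamma},\qquad \frac1{a^3}\frac{d}{dt}(a^3h\Delta)=\frac{\theta\tilde V}{\gamma}.\tag{4.1}$$

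The valley is now $\tilde V=pu$, so that

$$\tilde V_c=\kappa W,\qquad W\propto e^{\beta\phi}(1+S^2)^{-\kappa/2}.$$

The tachyon lowers the tension to compensate for the tilt, and the brane keeps its share of the energy.

With $x=\ln(\tilde V/\tilde V_c)$, equations (2.6) hold with $j_Y=0$ and

$$\Gamma=\beta\dot\phi-\kappa\theta h_\parallel-3h,\qquad B=\Gamma+3h-\theta h_\parallel .$$

Writing $n=1+\kappa\theta/6$, we obtain, with errors $O(r)$,

$$\begin{aligned}
&\epsilon=3+n\omega,\qquad \frac{d\xi}{dN}=\omega(\beta-n\xi),\qquad \frac{d\Delta}{dN}=\omega(\kappa\theta-n\Delta),\\
&\frac{d\ln\omega}{dN}=\beta\xi-\kappa\theta\big(1-\tfrac23\Delta\big)-6-2n\omega .
\end{aligned}\tag{4.2}$$

Assume $\beta>(6+\kappa)/\sqrt6$, and let $\Delta_*=6\kappa/(6+\kappa)$. For a small fixed $d>0$, consider the ranges

$$\frac{6\beta}{6+\kappa}-d\le\xi\le\beta+d,\qquad -d\le\Delta\le\Delta_*+d .$$

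For every $\theta$, the flow points inward at the ends of these ranges when $r$ is small. Within them,

$$\beta\xi-\kappa\theta\big(1-\tfrac23\Delta\big)-6\;\ge\;\frac{6\beta^2}{6+\kappa}-(6+\kappa)-O(d)\;>\;0 .$$

Hence $\Gamma\ge3h$, and $\omega$ is confined between positive constants. Since $\dot\theta=2\theta(1-\theta)h_\parallel=O(h)$, the other conditions in (2.7) hold too.

The argument of Section 2 now applies unchanged, and (2.8) gives $r\le C\lambda$ if $r$ vanishes initially. Finally $0\le\kappa\theta/n\le\Delta_*$, so the equation for $\Delta$ in (4.2) gives the following.

**Result 3.** *Assume (A), with $\delta_0$ small, and constant slopes with $0<p<1$ and $\beta>(6+\kappa)/\sqrt6$. Start from isotropic data with $r=0$, $\xi=\beta$ and any tilt. As long as $\lambda\le\lambda_0$, the contraction has $\epsilon>3$ and*

$$-C\lambda\;\le\;\Delta\;\le\;\frac{6p}{6-5p}+C\lambda .\tag{4.3}$$

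*The constants $C$ and $\lambda_0$ are independent of the tilt and of the duration of the contraction.*

As $\lambda\to0$, the shear fraction is therefore at most $[2p/(6-5p)]^2$. This is $1.3\times10^{-3}$ for $p=0.1$ and $1.1\times10^{-5}$ for $p=0.01$, compared with $1/4$ for kinetic coupling. The residual anisotropy does not vanish, but it can be made as small as desired without spoiling scale invariance.

## 5 Summary and Prospects

A scalar coupled to the string tachyon can generate a stable scale-invariant spectrum without any tuned relation among its couplings. The fluctuation that carries the spectrum is the position of the brane.

We proved three statements from the action (2.1). The contraction is an attractor of the homogeneous equations, including shear and curvature (2.11). The brane position freezes with the spectrum (3.8). The anisotropy caused by an arbitrary tilt obeys the bound (4.3). The curvature spectrum (3.11) and the bound (3.12) on non-Gaussianity follow at leading order in the stated approximations.

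Several questions remain open.

- **The bounce.** As in [4], we assume that long-wavelength modes pass through it unchanged. The curvature-driven bounce of [5] is not available here, because the curvature becomes negligible.
- **The origin of the action.** We have not derived the negative coupling from string theory or computed radiative corrections. The transverse direction must have a fixed size in the Einstein frame, and its translation symmetry must hold while the modes are generated.
- **Full nonlinear stability.** Result 1 is local in the tachyon amplitude, and Result 3 covers uniform gradients only. Stability without symmetry has recently been studied for a single ekpyrotic field [26], and an extension to (2.1) would be the natural next step.
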